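# Stability of Gromov-type interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The space $\mathcal M$ of compact metric spaces, with the Gromov–Hausdorff distance, is geodesic, and it was recently shown to be homeomorphic to Hilbert space. We ask whether its geodesics, or any other way of interpolating or averaging metric spaces, can be chosen stably.

We prove that $\mathcal M$ contains an isometric copy of every compact connected polyhedron which is a Lipschitz retract of an arbitrarily large neighborhood, with a constant independent of the size of the neighborhood. The same construction shows that a metric space has the Lipschitz extension property into $\mathcal M$ if and only if its Nagata dimension is at most one. No interpolation or mean on $\mathcal M$ is uniformly continuous, even on spaces of diameter at most one, and we prove the same for all the Gromov–Wasserstein distances of Mémoli and of Sturm. On spaces with at most $n$ points, Lipschitz interpolation in the Gromov–Hausdorff distance is possible, and the optimal constant has order exactly $n^2$.

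We also decide a conjecture of Mémoli and Wan: geodesics for Sturm's $\ell^p$ distance are always Wasserstein-realizable when $1<p<\infty$, but not when $p=1$.

## 1 Introduction

Let $\mathcal M$ be the set of isometry classes of nonempty compact metric spaces, with the Gromov–Hausdorff distance $d_{\mathcal{GH}}$. Let $\mathcal M^w$ be the set of isomorphism classes of compact metric spaces carrying a Borel probability measure of full support. For $p\in[1,\infty]$ it has two Gromov–Wasserstein distances: Sturm's $d^{\mathrm S}_{\mathcal{GW},p}$ [Stu06, Stu12] and Mémoli's $d_{\mathcal{GW},p}$ [Mém11].

One reason for studying geodesics in these spaces is to interpolate and average shapes and networks [MW21, PCS16]. For this purpose the output should change little when the input changes little.

Let $\mathfrak Y$ be a subset of a metric space $\mathfrak X$. An *interpolation* on $\mathfrak Y$ is a continuous map $\sigma:\mathfrak Y^2\times[0,1]\to\mathfrak X$ such that
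$$\sigma(X,Y,0)=X,\qquad \sigma(X,Y,1)=Y,\qquad \sigma(Y,Y,t)=Y.$$
Its paths need not be geodesics. For $k\ge2$, a *$k$-mean* on $\mathfrak Y$ is a continuous symmetric map $m:\mathfrak Y^k\to\mathfrak X$ with $m(Y,\dots,Y)=Y$. Products carry the maximum metric. The Lipschitz constant of $\sigma$ is the supremum over $t$ of those of $\sigma(\cdot,\cdot,t)$.

### 1.1 Geodesics and topology of $\mathcal M$

Ivanov, Nikolaeva and Tuzhilin proved that $\mathcal M$ is geodesic [INT16], and Chowdhury and Mémoli found explicit, deviant and branching geodesics [CM18]. Mémoli and Wan showed that each geodesic is a geodesic in the Hausdorff hyperspace of some compact space [MW21].

These results treat one geodesic at a time and leave stability open. Branching is no obstacle in itself, as linear interpolation in $\ell^\infty$ shows. Hausdorff hyperspaces even have a $1$-Lipschitz mean, namely the union.

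Two global results appeared in 2026. Fukano proved that every compact metric space embeds isometrically into $\mathcal M$ [Fuk26]. Ishiki proved that $\mathcal M$ is homeomorphic to $\ell^2$ [Ish26], so interpolations and means on $\mathcal M$ do exist. That homeomorphism cannot be bi-Lipschitz, by a theorem of Zava [Zav25]. To our knowledge it was not known whether $\mathcal M$ is uniformly locally contractible, whether it is an absolute Lipschitz retract, or whether its geodesics can be chosen continuously. We show that all three answers are negative.

### 1.2 Our results

Throughout, $r_0=10^{-5}$, and $\lambda K$ denotes the space $K$ with its metric multiplied by $\lambda$.

**Universality of balls.** Arbitrarily small subsets of $\mathcal M$ carry topology which survives in a ball of fixed radius.

**Theorem 1.** *Let $K\subset(\mathbb R^k,\|\cdot\|_\infty)$ be a compact connected Lipschitz neighborhood retract, for instance a compact connected polyhedron or a closed connected smooth submanifold. There is a constant $C(K)$ with the following property. For every sufficiently small $\lambda>0$ there is an isometric copy of $\lambda K$ in $\mathcal M$, consisting of finite spaces of diameter at most $1$, which is a $C(K)$-Lipschitz retract of its open $r_0$-neighborhood in $\mathcal M$.*

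After rescaling, $K$ itself is a $C(K)$-Lipschitz retract of an arbitrarily large neighborhood. Taking spheres, we see that $\mathcal M$ fails to be uniformly locally $j$-connected for every $j\ge1$. Combined with Ishiki's theorem, Theorem 1 also classifies the compact retracts of open balls of $\mathcal M$: they are exactly the compact connected absolute neighborhood retracts (Corollary 4.1).

**Extending families of metric spaces.** Let $e(Z,Y)$ be the infimum of the numbers $C\geq1$ such that every $L$-Lipschitz map from a subset of $Z$ to $Y$ has a $CL$-Lipschitz extension to $Z$. Let $\dim_N$ denote Nagata dimension.

**Theorem 2.** *Let $Z$ be a metric space.*

1. *$e(Z,\mathcal M)<\infty$ if and only if $\dim_N Z\le1$.*
2. *If $Z$ is finite, then $e(Z,\mathcal M)=\sup_Y e(Z,Y)$, where $Y$ ranges over all geodesic metric spaces.*

Thus continuous families of compact metric spaces extend over every metrizable parameter space, by [Ish26], whereas Lipschitz families extend with bounded loss only over one-dimensional ones. For finite extension problems, $\mathcal M$ is the worst of all geodesic targets.

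**Interpolation and means.** The instability is shared by all the Gromov-type distances.

**Theorem 3.** *Let $(\mathfrak X,d)$ be $(\mathcal M,d_{\mathcal{GH}})$, $(\mathcal M^w,d_{\mathcal{GW},p})$ or $(\mathcal M^w,d^{\mathrm S}_{\mathcal{GW},p})$, where $p\in[1,\infty]$. Let $\sigma$ be an interpolation and $m$ a $k$-mean on the set of finite spaces of diameter at most $1$, with values in $\mathfrak X$. For every $\delta>0$ there are $t\in[0,1]$ and such spaces $Y,X,X_1,\dots,X_k$, all within $\delta$ of $Y$, for which*
$$d\big(\sigma(X,Y,t),Y\big)\ge r_0\qquad\text{and}\qquad d\big(m(X_1,\dots,X_k),Y\big)\ge r_0 .$$

In particular, in none of these spaces can one continuously choose geodesics, paths of length bounded by a multiple of the distance, or (symmetrically) Fréchet means of $k$ points.

**The cost of stability.** Let $\mathcal M_n\subset\mathcal M$ consist of the spaces with at most $n$ points. On $\mathcal M_n$ stability is possible, and we determine its cost up to an absolute factor.

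**Theorem 4.** *Let $n\ge30$ and $k\geq 2$.*

1. *$e(Z,\mathcal M_n)\le1050\,n^2$ for every metric space $Z$. Consequently $\mathcal M_n$ has an interpolation and a $k$-mean with values in $\mathcal M_n$ and Lipschitz constant at most $1050\,n^2$.*
2. *Every interpolation and every $k$-mean on $\mathcal M_n$, even with values in $\mathcal M$, has Lipschitz constant at least $n^2/250$.*

**Wasserstein-realizable geodesics.** Single geodesics behave much better than families. The following statement decides Conjecture 1 of [MW21]. Its terms are recalled in Section 6.

**Theorem 5.** *For $1<p<\infty$, every $d^{\mathrm S}_{\mathcal{GW},p}$ geodesic in $\mathcal M^w$ is Hausdorff-bounded and Wasserstein-realizable. For $p=1$ there is a geodesic which is not Wasserstein-realizable.*

**Methods.** Following correspondences around a short loop in $\mathcal M$ may return a space to itself by a nontrivial approximate symmetry. If that symmetry has powers of large distortion, the loop cannot be contracted nearby.

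To exploit this, we identify pieces of $\mathcal M$ with quotients of $\ell^\infty$ spaces by arbitrary finite permutation groups. This extends the local description of $\mathcal M$ near finite spaces in [IIT17, IT19]. Herwig's theorem on partial isomorphisms then lets finite groups simulate infinite ones. Finally, Leary's metric Kan–Thurston theorem provides infinite groups whose orbit spaces have any prescribed finite homotopy type.

### 1.3 Organization of the paper

Section 2 contains background material, and Section 3 constructs the local models. Theorems 1 and 2 are proved in Section 4, Theorems 3 and 4 in Section 5, and Theorem 5 in Section 6. Section 7 lists open problems.

## 2 Background material

We write $U(Y,r)$ for an open ball and $\|\cdot\|$ for the supremum norm. If a group $G$ acts isometrically on $E$, the orbit space has the distance $d(Ga,Gb)=\inf_g d(a,gb)$. The action is *proper* if, for each bounded $V\subset E$, only finitely many $g$ satisfy $gV\cap V\ne\emptyset$. For $v\in\ell^\infty(B)$ and a group $H$ of permutations of $B$, the orbit of $v$ is denoted by $[v]$.

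### 2.1 Gromov-type distances

A correspondence between $X$ and $Y$ is a set $T\subset X\times Y$ projecting onto both factors. Its distortion is the supremum of $|d_X(x,x')-d_Y(y,y')|$ over $(x,y),(x',y')\in T$. For compact spaces, $2d_{\mathcal{GH}}(X,Y)$ is the least distortion of a correspondence [BBI01, CM18]. Hence $d_{\mathcal{GH}}(\lambda X,\lambda Y)=\lambda\, d_{\mathcal{GH}}(X,Y)$. The space $\mathcal M$ is complete, and $\mathcal M_n$ is closed in it.

For $\mathcal X,\mathcal Y\in\mathcal M^w$, Mémoli's distance is
$$d_{\mathcal{GW},p}(\mathcal X,\mathcal Y)=\tfrac12\inf_\xi\|d_X-d_Y\|_{L^p(\xi\otimes\xi)},$$
where $\xi$ ranges over the couplings of the two measures. Sturm's distance is the infimum of the $\ell^p$-Wasserstein distances between the measures over all isometric embeddings into a common space. We have [Mém11]
$$d_{\mathcal{GW},1}\le d_{\mathcal{GW},p}\le d^{\mathrm S}_{\mathcal{GW},p}.\tag{2.1}$$
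Two metrics $d,d'$ on the same finite probability space define points at $d^{\mathrm S}_{\mathcal{GW},p}$-distance at most $\frac12\|d-d'\|$.

### 2.2 Injective spaces

A metric space $E$ is *injective* if every family of closed balls $B(x_i,r_i)$ with $d(x_i,x_j)\le r_i+r_j$ has a common point. Complete metric trees are injective. So are finite-dimensional CAT(0) cube complexes with the piecewise $\ell^\infty$ path metric [Mie14, Bow20].

Write $d_a=d(a,\cdot)$. Let $\mathcal F(E)$ be the set of functions $f:E\to\mathbb R$ with $\|f-d_a\|<\infty$ for some, and hence all, $a\in E$. The next lemma uses an iteration due to Dress; see [Lan13, Section 3].

**Lemma 2.1.** *If $E$ is injective, there is a $1$-Lipschitz map $\kappa:\mathcal F(E)\to E$ with $\kappa(d_a)=a$ and $\kappa(f\circ g)=g^{-1}\kappa(f)$ for every isometry $g$ of $E$.*

*Proof.* Put $f^*(x)=\sup_y(d(x,y)-f(y))$. The map $f\mapsto f^*$ reverses order, is $1$-Lipschitz, fixes each $d_a$, and commutes with isometries.

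Let $f_0=\max(f,f^*)$ and $f_{i+1}=\frac12(f_i+f_i^*)$. By induction, $f_i(x)+f_i(y)\ge d(x,y)$ for all $x,y$, which is equivalent to $f_i^*\le f_i$. So the $f_i$ decrease to a function $f_\infty\geq0$ with $f_\infty^*\le f_\infty$. Also $f_\infty^*\ge f_i^*=2f_{i+1}-f_i$ for all $i$, whence $f_\infty^*=f_\infty$.

Injectivity gives a point $b$ with $d_b\le f_\infty$. Then $f_\infty=f_\infty^*\le d_b^*=d_b$, so $f_\infty=d_b$. Set $\kappa(f)=b$. Every step is $1$-Lipschitz and equivariant, and $\|d_b-d_{b'}\|=d(b,b')$. ∎

### 2.3 Three theorems from the literature

**Theorem 2.2** (Leary [Lea13, Theorem A]). *For every finite simplicial complex $K$ there are a finite locally CAT(0) cube complex $T$ with the homology of $K$, and a cellular isometric involution $\tau$ of $T$, such that $T/\langle\tau\rangle$ is homotopy equivalent to $K$.*

**Theorem 2.3** (Herwig [Her95]). *Every finite structure $A$ in a finite relational language is an induced substructure of a finite structure $B$ such that each isomorphism between substructures of $A$ extends to an automorphism of $B$.*

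Recall that $\dim_NZ\le1$ means the following. There is a constant $c$ such that, for every $s>0$, the space $Z$ has a cover by sets of diameter at most $cs$ in which each set of diameter at most $s$ meets at most two members.

**Theorem 2.4** (Lang and Schlichenmaier [LS05], a special case). *If $\dim_NZ\le1$ and $Y$ is complete and geodesic, then $e(Z,Y)<\infty$.*

## 3 Local models

### 3.1 Quotients by permutation groups

**Lemma 3.1.** *Let $S$ be a finite set with $|S|\geq2$, and let $P$ be the set of its two-element subsets. Let $c:P\to\{1,\dots,m\}$ be a coloring, $H$ the group of color-preserving permutations of $S$, and $r>0$. For $v\in\ell^\infty(P)$ with $\|v\|<r$, let $S_v$ be the set $S$ with distances*
$$d_v(s,t)=8r\big(2m+c(st)\big)+2v(st),\qquad s\ne t.$$
*Then $S_v$ is a metric space of diameter at most $26mr$, and $d_{\mathcal{GH}}(S_v,S_w)=d([v],[w])$. Moreover, there is a $1$-Lipschitz map $\rho:U(S_0,r)\to\ell^\infty(P)/H$ with $\rho(S_v)=[v]$.*

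*Proof.* All nonzero distances lie between $16mr$ and $26mr$, so the triangle inequality holds. The elements of $H$, viewed as correspondences, give $d_{\mathcal{GH}}(S_v,S_w)\le d([v],[w])$. The reverse inequality will follow from the existence of $\rho$.

Let $X\in U(S_0,r)$. A correspondence between $X$ and $S_0$ of distortion less than $2r$ must be the graph of a surjection $\phi:X\to S$. Put
$$u_\phi(st)=\tfrac12\Big(\sup\{d_X(x,x'):\phi(x)=s,\ \phi(x')=t\}-d_0(s,t)\Big).$$

Let $(Y,\psi)$ be a second such pair, and let $T$ be an optimal correspondence between $X$ and $Y$. Its distortion is less than $4r$. Hence $\{(\phi(x),\psi(y)):(x,y)\in T\}$ is a self-correspondence of $S_0$ of distortion less than $8r$. All distances in $S_0$ are multiples of $8r$, so this distortion is zero. The self-correspondence is therefore the graph of some $h\in H$.

Thus $T$ matches $\phi^{-1}(s)$ with $\psi^{-1}(hs)$ for each $s$, and
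$$|u_\phi(st)-u_\psi(h(st))|\le d_{\mathcal{GH}}(X,Y).$$
It follows that $\rho(X)=[u_\phi]$ is well defined and $1$-Lipschitz. Taking $\phi$ to be the identity gives $\rho(S_v)=[v]$. ∎

An encoding in the style of Frucht's theorem realizes any permutation group with five colors.

**Lemma 3.2.** *Let $H$ be a group of permutations of a nonempty finite set $B$, and let $r>0$. There is an isometric embedding $\jmath$ of $\{[v]\in\ell^\infty(B)/H:\|v\|<r\}$ into $\mathcal M$ whose values are finite spaces of diameter at most $130r$. There is also a $1$-Lipschitz map $\rho:U(\jmath[0],r)\to\ell^\infty(B)/H$ with $\rho\jmath=\mathrm{id}$.*

*Proof.* Write $B=\{b_1,\dots,b_l\}$ and $S=\{*\}\sqcup B\sqcup(H\times\{1,\dots,l\})$. Color the pairs as follows.

- The pair $\{*,s\}$ has color $3$ if $s\in B$, color $4$ if $s=(h,1)$, and color $5$ otherwise.
- The pairs $\{(h,i),(h,i+1)\}$ and $\{(h,i),hb_i\}$ have color $2$.
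- All other pairs have color $1$.

The left action of $H$ preserves the colors. Conversely, a color-preserving permutation fixes $*$, the only point all of whose pairs have color at least $3$. It therefore preserves $B$ and $H\times\{1\}$. Following paths of color $2$, we see that for some $h$ it sends $(\mathrm{id},i)$ to $(h,i)$ for all $i$. Hence it sends $b_i$ to $hb_i$ for all $i$.

So the color-preserving permutations induce exactly the group $H$ on $B$. Identify $b\in B$ with the pair $\{*,b\}$. Extension by zero $\ell^\infty(B)\to\ell^\infty(P)$ and restriction $\ell^\infty(P)\to\ell^\infty(B)$ are equivariant and $1$-Lipschitz. Compose them with the maps of Lemma 3.1. ∎

### 3.2 Quotients of injective spaces

**Proposition 3.3.** *Let $G$ act properly and cocompactly by isometries on a proper injective space $E$, and put $Q=E/G$. Let $0<\varepsilon\le1$, $\eta>0$ and $R\ge\max(\eta,\operatorname{diam}Q)$. Then there are a permutation group $H$ of a finite set $B$ and maps $\alpha,\beta$ such that:*

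1. *$\alpha:Q\to\ell^\infty(B)/H$ is $1$-Lipschitz, and its values have norm at most $20R/\varepsilon$;*
2. *$\beta$ is a $(1+\varepsilon)$-Lipschitz map from the open $R$-neighborhood of $\alpha(Q)$ to $Q$;*
3. *$d(\beta\alpha(q),q)\le3\eta$ for every $q\in Q$.*

*Proof.* Put $L=20R/\varepsilon$. Choose a compact set $D\subset E$ with $GD=E$, and a finite $\eta$-net $I$ of $D$. The group $G$ acts freely on $\Omega=G\times I$. For $\omega=(g,i)$ write $\bar\omega=gi\in E$. The map $\omega\mapsto\bar\omega$ is equivariant and has $\eta$-dense image. By properness, the set
$$A=\{\omega\in\Omega:d(\bar\omega,D)<L+R\}$$
is finite.

*The finite group.* Give $A$ one binary relation $O\cap A^2$ for each $G$-orbit $O\subset\Omega^2$ meeting $A^2$. If an element of $G$ maps a subset of $A$ into $A$, its restriction to that subset is an isomorphism between substructures.

Conversely, let $\phi$ be an isomorphism between nonempty substructures, and fix $\omega_0$ in its domain. For each $\omega$ in the domain there is $g_\omega\in G$ with $(\phi\omega_0,\phi\omega)=(g_\omega\omega_0,g_\omega\omega)$. By freeness, $g_\omega$ does not depend on $\omega$. So $\phi$ is the restriction of an element of $G$.

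Take $B\supset A$ from Theorem 2.3, and let $H=\operatorname{Aut}(B)$. We have shown the following.

- (a) If $g\in G$ and $C,gC\subset A$, then $g$ agrees on $C$ with an element of $H$.
- (b) If $h\in H$ and $C,hC\subset A$, then $h$ agrees on $C$ with an element of $G$.

*The map $\alpha$.* For $a\in E$ with $d(a,D)\le R$, the function
$$v_a(\omega)=\big(L-d(a,\bar\omega)\big)_+$$
vanishes on $\Omega\setminus A$. Regard it as a function on $B$ which is zero outside $A$.

Let $a,b\in D$, and choose $g$ with $d(a,gb)=d(Ga,Gb)\le R$. Since $g$ maps the support of $v_b$ onto that of $v_{gb}$, statement (a) gives $[v_{gb}]=[v_b]$. Therefore
$$d([v_a],[v_b])\le\|v_a-v_{gb}\|\le d(Ga,Gb).$$
So $\alpha(Ga)=[v_a]$, for $a\in D$, is well defined and satisfies (1).

*The map $\beta$.* Call $u\in\ell^\infty(B)$ *normalized* if $\|u-v_a\|<R$ for some $a\in D$. Every point of the open $R$-neighborhood of $\alpha(Q)$ has a normalized representative. For such a $u$, the set $W_u=\{u>L/2\}$ lies in the support of $v_a$, hence in $A$. Define
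$$f_u(x)=\min_{\omega\in W_u}\Big\{d(x,\bar\omega)+(1+\varepsilon)\big(L-u(\omega)\big)\Big\},\qquad x\in E.\tag{3.1}$$

Choose $\omega_a$ with $d(a,\bar\omega_a)\le\eta$. Then $L-u(\omega_a)<\eta+R\le2R$. Hence $\omega_a\in W_u$ and $f_u\le d_a+5R$.

For any $\omega\in W_u$, the number $t=L-u(\omega)$ satisfies $|t-d(a,\bar\omega)|<R$. The term of $\omega$ in (3.1) is therefore at least
$$d(x,a)-d(a,\bar\omega)+(1+\varepsilon)t\ \ge\ d(x,a)-R+\varepsilon t .$$
Since $t>-R$, this shows that $f_u\in\mathcal F(E)$. Comparing with the upper bound, we also find that
$$u(\omega)\ge L-6R/\varepsilon\quad\text{whenever $\omega$ attains the minimum in (3.1) for some $x$.}\tag{3.2}$$

Let $u,u'$ be normalized, and put $\delta=d([u],[u'])$. Then $\delta\le2R+\operatorname{diam}Q\le3R$. Choose $h\in H$ with $\|u-u'\circ h\|=\delta$, and set $C=W_u\cap h^{-1}W_{u'}$.

Since $L-6R/\varepsilon-3R>L/2$, statement (3.2) shows that all minimizers for $f_u$ lie in $C$ and all minimizers for $f_{u'}$ lie in $hC$. By (b), $h$ agrees on $C$ with some $g\in G$. Consequently
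$$f_{u'}(gx)=\min_{\omega\in C}\Big\{d(x,\bar\omega)+(1+\varepsilon)\big(L-u'(h\omega)\big)\Big\},$$
while $f_u(x)$ is the same minimum with $u(\omega)$ in place of $u'(h\omega)$. Thus $\|f_u-f_{u'}\circ g\|\le(1+\varepsilon)\delta$. By Lemma 2.1, the formula $\beta[u]=G\kappa(f_u)$ gives a well-defined map satisfying (2).

Finally, for $u=v_a$ we have $L-u(\omega)=d(a,\bar\omega)$ on $W_u$. Hence $d_a\le f_u\le d_a+3\eta$, and (3) follows. ∎

**Corollary 3.4.** *Let $\Gamma$ be a finite connected metric graph, and let $R,\varepsilon>0$. There are a $1$-Lipschitz map $\iota:\Gamma\to\mathcal M$ and a $(1+\varepsilon)$-Lipschitz map $\Pi$ from the open $R$-neighborhood of $\iota(\Gamma)$ to $\Gamma$ such that $d(\Pi\iota(x),x)\le\varepsilon$ for all $x$.*

*Proof.* We may assume that $\varepsilon\leq1$ and $R\geq\max(1,\operatorname{diam}\Gamma)$. Apply Proposition 3.3 to the universal covering tree of $\Gamma$, with $\eta=\varepsilon/3$. Then apply Lemma 3.2 with $r=21R/\varepsilon$, and put $\iota=\jmath\alpha$ and $\Pi=\beta\rho$. ∎

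## 4 Retracts and Lipschitz extensions

### 4.1 Universality of balls

*Proof of Theorem 1.* The union of the cubes of a fine grid which meet $K$ is a connected polyhedron that Lipschitz retracts onto $K$. So we may assume that $K$ is a polyhedron, and that $0\in K$. Fix a cube $J\supset K$, a number $\theta>0$, and a Lipschitz retraction $\nu$ of the closed $2\theta$-neighborhood of $K$ onto $K$.

*An orbit space modelling $K$.* Take $T$ and $\tau$ from Theorem 2.2. Let $E$ be the universal cover of $T$ with its piecewise $\ell^\infty$ metric, and let $G$ be the group of all lifts of $\mathrm{id}$ and $\tau$. Then $E$ is proper and injective, the action is proper and cocompact, and $Q=E/G$ is homeomorphic to $T/\langle\tau\rangle$.

A suitable iterated barycentric subdivision of $E$ descends to a triangulation of $Q$. By simplicial approximation there is a homotopy equivalence $f:K\to Q$ which is simplicial on a subdivision of $K$. It is Lipschitz on each simplex. Since the path metric of $K$ is bi-Lipschitz to the given one, $f$ is Lipschitz. After rescaling $E$, it is $1$-Lipschitz.

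*A retraction onto the graph of $f$.* Let $f'$ be a homotopy inverse of $f$. On the closed set $\{(f(y),y):y\in K\}\subset Q\times J$, the map $(q,y)\mapsto f'(q)$ is homotopic to $(q,y)\mapsto y$. The first map is defined on all of $Q\times J$. By Borsuk's homotopy extension theorem there is therefore a continuous map $\psi_0:Q\times J\to K$ with $\psi_0(f(y),y)=y$ for $y\in K$.

Choose a Lipschitz map $\psi_1:Q\times J\to\mathbb R^k$ with $\|\psi_1-\psi_0\|\le\theta/2$. Let $\chi$ truncate each coordinate to $[-\theta,\theta]$, and define
$$\psi(q,y)=\nu\Big(\psi_1(q,y)+\chi\big(y-\psi_1(q,y)\big)\Big).$$
This is a Lipschitz map $Q\times J\to K$. Fix $\eta>0$ with $3\eta\operatorname{Lip}(\psi_1)\le\theta/2$. If $y\in K$ and $d(q,f(y))\le3\eta$, then $\|y-\psi_1(q,y)\|\le\theta$, and so
$$\psi(q,y)=y.\tag{4.1}$$
All the choices so far depend only on $K$.

*Passing to $\mathcal M$.* Let $R\ge\max(\eta,\operatorname{diam}Q,\operatorname{diam}K)$, and apply Proposition 3.3 with $\varepsilon=1$. Add $k$ fixed points to $B$, obtaining a set $B'$ with
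$$\ell^\infty(B')/H=\big(\ell^\infty(B)/H\big)\times\mathbb R^k.$$
Let $\chi_J$ be the coordinatewise projection onto $J$, and put
$$\alpha'(y)=\big(\alpha f(y),y\big),\qquad\beta'(w,y)=\psi\big(\beta(w),\chi_J(y)\big).$$

The map $\alpha'$ is an isometric embedding of $K$ whose values have norm at most $20R$. The map $\beta'$ is $2\operatorname{Lip}(\psi)$-Lipschitz on the open $R$-neighborhood of $\alpha'(K)$. By (4.1), $\beta'\alpha'=\mathrm{id}$.

Apply Lemma 3.2 to $B'$ with $r=21R$. Then $\jmath\alpha'(K)$ is an isometric copy of $K$ consisting of finite spaces of diameter at most $2730R$. Its open $R$-neighborhood lies in $U(\jmath[0],r)$, and $\jmath\alpha'\beta'\rho$ is a $2\operatorname{Lip}(\psi)$-Lipschitz retraction of that neighborhood onto it. Rescale by $\lambda=1/(2730R)$. Since $R$ can be any sufficiently large number, the theorem follows. ∎

The next corollary is the only result of this paper which depends on [Ish26]. The facts about absolute neighborhood retracts (ANRs) used in its proof can be found in [Sak20].

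**Corollary 4.1.** *A nonempty compact metrizable space is homeomorphic to a retract of an open ball of $\mathcal M$ if and only if it is a connected ANR.*

*Proof.* Open balls are path connected because $\mathcal M$ is geodesic, and they are $\ell^2$-manifolds by [Ish26]. Their retracts are therefore connected ANRs.

Conversely, a compact connected ANR $K$ is homotopy dominated by a compact connected polyhedron. By Theorem 1, that polyhedron is a retract of some open ball $U$. This gives maps $f:K\to U$ and $g:U\to K$ with $gf\simeq\mathrm{id}$. Since $U$ is an $\ell^2$-manifold, $f$ is homotopic to an embedding $f_1$. The map $f_1^{-1}:f_1(K)\to K$ is homotopic to the restriction of $g$, so it extends over $U$. ∎

### 4.2 Lipschitz extension constants

For a finite metric space $A$, let $\Gamma_A$ be the complete metric graph on $A$ in which the edge $ab$ has length $d(a,b)$. The inclusion $A\subset\Gamma_A$ is isometric.

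*Proof of Theorem 2.* We first prove the following claim.

*If $Z$ is finite, $\emptyset\ne A\subset Z$ and $C>e(Z,\mathcal M)$, then there is a $C$-Lipschitz map $g:Z\to\Gamma_A$ which is the identity on $A$.*

Choose $C'$ with $e(Z,\mathcal M)<C'<C$. Apply Corollary 3.4 to $\Gamma_A$ with $R>C'\operatorname{diam}Z$. Extend $\iota|_A$ to a $C'$-Lipschitz map $F:Z\to\mathcal M$. Then $\Pi F$ is defined, is $(1+\varepsilon)C'$-Lipschitz, and moves the points of $A$ by at most $\varepsilon$. Redefine it to be the identity on $A$. Since $Z$ is finite, the resulting map is $C$-Lipschitz when $\varepsilon$ is small. This proves the claim.

Every $L$-Lipschitz map from $A$ to a geodesic space has an $L$-Lipschitz extension to $\Gamma_A$. Composing with $g$ proves (2), since $\mathcal M$ is itself geodesic.

For (1), sufficiency is Theorem 2.4. For necessity, suppose that $e(Z,\mathcal M)<C$, and fix $s>0$. Let $Z'\subset Z$ be finite, and let $A$ be a maximal subset of $Z'$ with mutual distances at least $s$. The claim gives a map $g:Z'\to\Gamma_A$. Every point of $Z'$ is within $s$ of $A$, so
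$$d(x,y)\le d(g(x),g(y))+(2+2C)s,\qquad x,y\in Z'.$$

Subdivide $\Gamma_A$ into edges with lengths in $[s,2s]$. Color the closed $s/4$-balls about the vertices red, and the remaining open segments blue. These pieces have diameter at most $2s$, and distinct pieces of the same color are at distance at least $s/2$.

Pull the coloring back by $g$. A monochromatic chain in $Z'$ with steps at most $s/(3C)$ is mapped into a single piece. Its endpoints are therefore at distance at most $(4+2C)s$.

Every finite subset of $Z$ has a coloring with this last property. By compactness of $\{0,1\}^Z$, so does $Z$. The monochromatic chain components then form a cover by sets of diameter at most $(4+2C)s$, and a set of diameter at most $s/(3C)$ meets at most two of them. Hence $\dim_NZ\le1$. ∎

A related characterization of finite Nagata dimension, by Lipschitz extensions into spheres, is given in [BDHM09].

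## 5 Interpolation and means

### 5.1 Essential loops

Call a loop $\gamma$ based at $Y$ *$r$-essential* if it lies in $U(Y,r)$ and some homomorphism $\pi_1(U(Y,r),Y)\to\mathbb Z$ takes the value $1$ on it. The argument for means in the next lemma goes back to Aumann and Eckmann [Eck54].

**Lemma 5.1.** *Let $\gamma$ be $r$-essential, and let $\sigma$ and $m$ be an interpolation and a $k$-mean on its image. Then there are $t\in[0,1]$ and points $X,X_1,\dots,X_k$ on $\gamma$ such that neither $\sigma(X,Y,t)$ nor $m(X_1,\dots,X_k)$ lies in $U(Y,r)$.*

*Proof.* If $\sigma(\gamma(\cdot),Y,\cdot)$ stayed in $U(Y,r)$, it would contract $\gamma$ there.

Suppose that $m\circ(\gamma\times\dots\times\gamma)$ maps the $k$-torus into $U(Y,r)$. By symmetry, the $k$ coordinate circles have the same image. The diagonal is their sum in the fundamental group of the torus, and its image is $\gamma$. So $k$ divides $1$, a contradiction. ∎

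### 5.2 Spaces with at most $n$ points

*Proof of Theorem 4(2).* Put $l=\lfloor(n-2)/4\rfloor$ and $N=l(l+1)$. Then $N\ge(n-5)(n-1)/16$. The set
$$S=(\mathbb Z_l\sqcup\mathbb Z_{l+1})\times\{0,1\}$$
has at most $n$ points. It has four types of points, according to the cyclic group and the second coordinate.

Color each pair by its unordered pair of types. For a pair $\{(i,0),(i',1)\}$ with $i,i'$ in the same cyclic group, also record $i'-i$ in the color. A color-preserving permutation preserves types, and it acts on the two copies of each cyclic group by a common translation. Hence $H=\mathbb Z_l\times\mathbb Z_{l+1}\cong\mathbb Z_N$.

This group acts simply transitively on the pairs $\{(i,0),(j,0)\}$ with $i\in\mathbb Z_l$ and $j\in\mathbb Z_{l+1}$. Identify the set of these pairs with $\mathbb Z_N$. Let $v_\theta(a)=\cos(2\pi a/N-\theta)$ for $a\in\mathbb Z_N$, and let $v_\theta=0$ on all other pairs. Put
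$$z(u)=\frac2N\sum_{a\in\mathbb Z_N}u(a)e^{2\pi\mathrm ia/N}.$$
Then $z(v_\theta)=e^{\mathrm i\theta}$ and $|z(u)-z(u')|\le2\|u-u'\|$. The function $z^N$ is $H$-invariant.

Apply Lemma 3.1 with $r=2$. The curve $\theta\mapsto S_{v_\theta}$, for $0\le\theta\le2\pi/N$, is a loop of length at most $2\pi/N$. The continuous function $z^N\circ\rho$ does not vanish on $U(S_{v_0},1/2)$, and it winds once around the origin along the loop.

After rescaling by $2$ we obtain a $1$-essential loop in $\mathcal M_n$ of length at most $4\pi/N\le250/n^2$. Since $\sigma(Y,Y,t)=m(Y,\dots,Y)=Y$, Lemma 5.1 gives the lower bound. ∎

For the upper bound, we collapse the ranges of distances on which nearby spaces may disagree. Collapsing clusters of values is also the idea behind Almgren's retraction for multiple-valued functions [DS11].

*Proof of Theorem 4(1).* In this proof we use the metric $\mathsf D=2d_{\mathcal{GH}}$.

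Collapsing may destroy the triangle inequality, so we first describe how to restore it. For a real function $b$ on $X\times X$, with $1\le|X|\le n$, let $\langle b\rangle\in\mathcal M_n$ be the metric quotient of the pseudometric
$$(x,x')\mapsto\max_{x''\in X}|b(x,x'')-b(x',x'')|.$$
If $b$ is a metric, then $\langle b\rangle=(X,b)$. If a correspondence $T$ satisfies $|b(x,x')-b'(y,y')|\le\epsilon$ for all $(x,y),(x',y')\in T$, then
$$\mathsf D(\langle b\rangle,\langle b'\rangle)\le2\epsilon.\tag{5.1}$$

*Definition of the extension.* By rescaling $Z$, it suffices to extend a $1$-Lipschitz map $f:A\to\mathcal M_n$, where $\emptyset\neq A\subset Z$. By completeness we may assume that $A$ is closed.

For $a\in A$, let $\Sigma_a$ be the set of distances in $f(a)$, including $0$. Then $|\Sigma_a|\le n^2/2$. The functions $g_a(t)=\operatorname{dist}(t,\Sigma_a)$ satisfy $\|g_a-g_{a'}\|\le d(a,a')$. For $z\in Z$ and $t\ge0$, put
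$$\delta_z=d(z,A),\qquad G_z(t)=\inf_{a\in A}\big(g_a(t)+d(z,a)\big).$$
The function $G$ is $1$-Lipschitz in each variable, and $G_a=g_a$ for $a\in A$. For $z\notin A$, define
$$w_z(t)=\min\Big\{1,\big(G_z(t)/\delta_z-12\big)_+\Big\},\qquad\phi_z(s)=\int_0^sw_z(t)\,dt.$$
For $z\in A$, let $\phi_z$ be the identity.

Call $a\in A$ *admissible for $z$* if $d(z,a)\le4\delta_z$. Set
$$F(z)=\langle\phi_z\circ d_{f(a)}\rangle\quad\text{for any admissible }a.$$

To see that this is well defined, let $z\notin A$ and let $a,a'$ be admissible. An optimal correspondence between $f(a)$ and $f(a')$ has distortion at most $8\delta_z$. If $t$ lies between two distances matched by it, then $g_a(t)\le8\delta_z$. Hence $G_z(t)\le12\delta_z$ and $w_z(t)=0$. So $\phi_z$ takes equal values on matched distances, and (5.1) applies with $\epsilon=0$. Clearly $F$ extends $f$.

*The Lipschitz estimate.* Let $z,z'\in Z$. Write $\lambda=d(z,z')$, and assume that $\delta:=\delta_z\ge\delta':=\delta_{z'}$. We may assume that $\delta>0$.

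Choose $a\in A$ with $d(z,a)\le\frac32\delta$. The set $I=\{t\geq0:g_a(t)<15\delta\}$ has measure at most $15n^2\delta$. Outside $I$ we have $G_z\geq13\delta$, and so $w_z=1$. By (5.1),
$$\mathsf D(F(z),f(a))\le30n^2\delta.\tag{5.2}$$

Suppose first that $\lambda>\delta/2$. Choose $a'\in A$ with $d(z',a')\le\frac32\delta'$. Applying (5.2) at both points gives
$$\mathsf D(F(z),F(z'))\le60n^2\delta+3\delta+\lambda\le(120n^2+7)\lambda.$$

Suppose now that $\lambda\le\delta/2$. Then $\delta'\ge\delta/2$ and $d(z',a)\le2\delta$, so $a$ is admissible for $z'$ as well. Outside $I$ we have $G_{z'}\ge13\delta\ge13\delta'$, so that $w_{z'}=w_z=1$. On $I$ we have $G_{z'}\le17\delta$, and therefore
$$|w_z-w_{z'}|\le\frac{|G_z-G_{z'}|}{\delta}+G_{z'}\frac{\delta-\delta'}{\delta\delta'}\le\frac{35\lambda}{\delta}.$$
Hence $\|\phi_z-\phi_{z'}\|\le525n^2\lambda$, and (5.1) gives $\mathsf D(F(z),F(z'))\le1050n^2\lambda$.

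*Interpolation and means.* Embed $\mathcal M_n$ isometrically into $\ell^\infty$. Extend its identity map to a $1050n^2$-Lipschitz retraction $\varrho:\ell^\infty\to\mathcal M_n$. Take $\sigma(X,Y,t)=\varrho((1-t)X+tY)$ and $m(X_1,\dots,X_k)=\varrho(\frac1k\sum_iX_i)$. ∎

### 5.3 Gromov–Wasserstein loops

The proof of Lemma 3.1 does not apply to measures, because a cheap coupling may misplace a small amount of mass. We need a space whose rigidity tolerates such errors.

The *cost* of a coupling $\xi$ is $\|d_X-d_Y\|_{L^1(\xi\otimes\xi)}$. Couplings are composed by gluing with conditional independence, and cost is subadditive under composition.

**Lemma 5.2.** *Let $N\ge3$. For sufficiently large $l$, give $S=\mathbb Z_N\times\{1,\dots,l\}$ the uniform measure and the translation action of $\mathbb Z_N$. There is a metric $d\le18$ on $S$ with the following properties.*

1. *$|d(s+1,s'+1)-d(s,s')|\le4\pi/N$ for all $s,s'$.*
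2. *For each self-coupling $\zeta$ of cost less than $1/100$, there is a unique integer $h$ with $|h|<N/4$ and $\zeta\{(s,t):t=s+h\}\ge39/40$.*

*Proof.* Put $n=Nl$. Color each $\mathbb Z_N$-orbit of two-element subsets of $S$ by $0$ or $1$, independently and uniformly. Write $c(s,s')$ for the color, and set $c(s,s)=2$.

For permutations $\phi,\phi'$ of $S$, consider two proportions of pairs $(s,s')\in S^2$:

- $M(\phi,\phi')$ is the proportion with $c(s,s')\ne c(\phi s,\phi's')$;
- $V(\phi,\phi')$ is the proportion for which the set $\{\phi s,\phi's'\}$ is a translate of $\{s,s'\}$.

Then $\mathbb EM\ge\frac12(1-V-1/n)$. There are at most $n^2$ orbits, and changing the color of one changes $M$ by at most $4N/n^2$. The bounded differences inequality [McD89] gives
$$\mathbb P(M\le\mathbb EM-\epsilon)\le\exp\big(-\epsilon^2n^2/(8N^2)\big).$$
Take $\epsilon=1/1000$. For large $l$, the right side is less than $(n!)^{-2}$. We can thus fix a coloring such that
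$$2M(\phi,\phi')\ge1-V(\phi,\phi')-1/n-2\epsilon\quad\text{for all }\phi,\phi'.$$

By Birkhoff's theorem, a self-coupling $\zeta$ is an average of permutation couplings. Let $(s,t)$ and $(s',t')$ be independent with law $\zeta$. Averaging over $\phi$ and $\phi'$ gives
$$2\,\mathbb P\big(c(s,s')\ne c(t,t')\big)\ge1-\mathbb P\big(\{t,t'\}\text{ is a translate of }\{s,s'\}\big)-1/n-2\epsilon.$$
The probability on the right is at most
$$\sum_{h\in\mathbb Z_N}\mathbb P(t=s+h)^2+\mathbb P(t\in s'+\mathbb Z_N)\le\max_h\mathbb P(t=s+h)+N/n.$$
For large $l$ we conclude that
$$\max_h\mathbb P(t=s+h)\ge1-2\,\mathbb P\big(c(s,s')\ne c(t,t')\big)-3\epsilon.\tag{5.3}$$

Put $w(a,i)=\cos(2\pi a/N)$. For $s\ne s'$ define
$$d(s,s')=11+5c(s,s')+w(s)+w(s').$$
These values lie in $[9,18]$, so $d$ is a metric, and (1) holds. Pairs of different colors have distances differing by at least $1$. Hence, if $\zeta$ has cost less than $1/100$, then (5.3) gives a unique $h\in\mathbb Z_N$ with $\mathbb P(t=s+h)\ge39/40$.

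It remains to show that $\cos(2\pi h/N)>0$. Suppose not. The function $u(s)=w(s)-w(s+h)$ has mean zero, satisfies $|u|\le2$, and has $\mathbb Eu^2=1-\cos(2\pi h/N)\ge1$. By Jensen's inequality,
$$\mathbb E|u(s)+u(s')|\ge\mathbb E|u|\ge1/2.$$
Outside an event of probability at most $1/20+1/n\le1/10$, we have $t=s+h$, $t'=s'+h$ and $s\ne s'$. In that case $d(s,s')-d(t,t')=u(s)+u(s')$. So the cost of $\zeta$ is at least $1/2-4/10$, a contradiction. ∎

**Proposition 5.3.** *For each of the distances $d_{\mathcal{GW},p}$ and $d^{\mathrm S}_{\mathcal{GW},p}$, there are arbitrarily short $r_0$-essential loops consisting of finite spaces of diameter at most $1$.*

*Proof.* Take $N>1200\pi$, and let $\mathcal S$ be the metric measure space of Lemma 5.2. Let $\gamma(\tau)$, for $\tau\in[0,1]$, be the same probability space with the metric
$$(1-\tau)\,d(s,s')+\tau\,d(s+1,s'+1).$$
The map $s\mapsto s+1$ is an isomorphism from $\gamma(1)$ to $\gamma(0)=\mathcal S$. So $\gamma$ is a loop, of length at most $2\pi/N$ for all the distances under consideration.

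Let $U$ be the open $d_{\mathcal{GW},1}$-ball of radius $1/600$ about $\mathcal S$. For each point of $U$, fix a representative $\mathcal X$ and a coupling $\mu_X$ of $\mathcal X$ with $\mathcal S$ of cost less than $1/300$. For $\mathcal S$ itself, take the identity coupling.

Let $\xi$ be a coupling of $\mathcal X,\mathcal Y\in U$ of cost less than $1/300$. Composing it with $\mu_X$ and $\mu_Y$ gives a self-coupling of $\mathcal S$ of cost less than $1/100$. Let $h(\xi)$ be the integer assigned to this self-coupling by Lemma 5.2. Transposing $\xi$ changes the sign of $h(\xi)$.

*Additivity.* Let $\xi$ couple $\mathcal X$ with $\mathcal Y$, let $\xi'$ couple $\mathcal Y$ with $\mathcal Z$, and suppose that their costs add up to less than $1/300$. We claim that
$$h(\xi\xi')=h(\xi)+h(\xi').\tag{5.4}$$
Glue $\xi$ and $\xi'$ to obtain a random triple $(x,y,z)$. Given this triple, draw labels $s_x,s_y,s_z\in S$ independently, using $\mu_X,\mu_Y,\mu_Z$. Each of the relations
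$$s_y=s_x+h(\xi),\qquad s_z=s_y+h(\xi'),\qquad s_z=s_x+h(\xi\xi')$$
holds with probability at least $39/40$. So all three hold together with positive probability, and (5.4) holds modulo $N$. Each of its terms has absolute value less than $N/4$, so it holds in $\mathbb Z$.

*Independence of the coupling.* Put $\delta_0=1/(600N)$. Let $\xi,\xi'$ be two couplings of $\mathcal X$ with $\mathcal Y$, both of cost less than $\delta_0$. Let $\vartheta$ be $\xi$ composed with the transpose of $\xi'$. By (5.4),
$$N\,|h(\xi)-h(\xi')|=N\,|h(\vartheta)|=|h(\vartheta^N)|<N/4.$$
Hence $h(\xi)=h(\xi')$.

We thus obtain an integer $h(\mathcal X,\mathcal Y)$ whenever $d_{\mathcal{GW},1}(\mathcal X,\mathcal Y)<\delta_0/2$. By (5.4), these integers satisfy the cocycle identity on triples of diameter less than $\delta_0/4$. Summing them along a fine subdivision of a loop therefore defines a homomorphism $\pi_1(U,\mathcal S)\to\mathbb Z$.

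*The value on $\gamma$.* Use the identity couplings between consecutive points of a fine subdivision, transported to the chosen representatives. At $\tau=0$ transport by the identity, and at $\tau=1$ by $s\mapsto s+1$. The total cost of these couplings is at most $4\pi/N<1/300$. Their composition is the self-coupling $t=s+1$ of $\mathcal S$. By (5.4), the homomorphism takes the value $1$ on $\gamma$.

Finally, rescale by $1/18$. By (2.1), the ball of radius $r_0<1/10800$ for any of our distances includes continuously into the rescaled set $U$. It contains the rescaled loop when $N$ is large. ∎

*Proof of Theorem 3.* In $\mathcal M$, Theorem 1 applied to the boundary of a square gives arbitrarily short $r_0$-essential loops of finite spaces of diameter at most $1$. In $\mathcal M^w$, Proposition 5.3 does the same. Apply Lemma 5.1. ∎

**Corollary 5.4.** *None of the spaces in Theorem 3 is uniformly homeomorphic to a convex subset of a normed space.*

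*Proof.* Transporting linear interpolation by such a homeomorphism would contradict Theorem 3. ∎

## 6 Wasserstein-realizable geodesics

Let $1\le p<\infty$, and let $\gamma(t)=(X_t,d_t,\mu_t)$ be a $d^{\mathrm S}_{\mathcal{GW},p}$ geodesic. We recall two definitions from [MW21].

The geodesic is *Wasserstein-realizable* if all the $X_t$ embed isometrically into one compact space in which the $\ell^p$-Wasserstein distance between $\mu_s$ and $\mu_t$ equals $d^{\mathrm S}_{\mathcal{GW},p}(\gamma(s),\gamma(t))$ for all $s,t$.

It is *Hausdorff-bounded* if there is an increasing function $f$, vanishing and continuous at $0$, with the following property. In every common isometric embedding of any $X_s$ and $X_t$, their Hausdorff distance is at most $f$ of the Wasserstein distance between $\mu_s$ and $\mu_t$.

We use two results from [MW21, Sections 3.3 and 4.3].

- (i) Any finitely many points of a geodesic can be realized, in the above sense, in a common compact space.
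- (ii) Suppose that $\mu_t(B(x,\epsilon))\ge h(\epsilon)$ for all $t$, all $x\in X_t$ and all $\epsilon\geq0$, where $h$ is continuous and strictly increasing, with $h(0)=0$. Then $\gamma$ is Hausdorff-bounded, and hence Wasserstein-realizable.

*Proof of Theorem 5.* Let $1<p<\infty$, and let $\gamma$ have length $\ell>0$. Fix $s<t$, and realize $X_0,X_s,X_t,X_1$ as in (i). Glue optimal couplings of consecutive measures to obtain random points $x_0,x_s,x_t,x_1$. Then
$$\ell\le\|d(x_0,x_1)\|_{L^p}\le\|d(x_0,x_s)\|_{L^p}+\|d(x_s,x_t)\|_{L^p}+\|d(x_t,x_1)\|_{L^p}=\ell.$$
Since $p>1$, the equality case of Minkowski's inequality gives, almost surely,
$$d(x_s,x_t)=(t-s)\,d(x_0,x_1)\le M(t-s),\qquad M=\ell+\operatorname{diam}X_0+\operatorname{diam}X_1.$$

The measures have full support, so every $x\in X_t$ is within $M|t-s|$ of some $x'\in X_s$. For this point,
$$\mu_t(B(x,\epsilon))\ge\mu_s\big(B(x',\epsilon-2M|t-s|)\big).$$
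The same holds with $s$ and $t$ exchanged.

For each fixed $s$, compactness and full support bound the masses of the $\epsilon/2$-balls of $X_s$ away from zero. Letting $s$ range over a finite $\epsilon/(4M)$-net of $[0,1]$, we obtain
$$h_0(\epsilon):=\inf_t\inf_{x\in X_t}\mu_t(B(x,\epsilon))>0\quad\text{for every }\epsilon>0.$$
The function $h_0$ is nondecreasing. So $h(\epsilon)=\int_0^\epsilon h_0(u)e^{-u}\,du$ satisfies $h\le h_0$, and (ii) applies.

Now let $p=1$. Give $\{a,b,y_1,y_2,\dots\}$ the metric in which $d(a,b)=2$ and all other nonzero distances are $1$. Let $\nu_n$ be the uniform probability measure on $\{y_1,\dots,y_n\}$. For $t\in I_n=[\frac1{n+1},\frac1n]$, let $u(t)$ be the distance from $t$ to the endpoints of $I_n$. Put $\mu_0=\delta_a$ and
$$\mu_t=\Big(1-\frac{t+u(t)}2\Big)\delta_a+u(t)\,\nu_n+\frac{t-u(t)}2\,\delta_b,\qquad t\in I_n.$$

The derivative of $\mu_t$ is $\nu_n-\delta_a$ on the first half of $I_n$, and $\delta_b-\nu_n$ on the second half. So $t\mapsto\mu_t$ is $1$-Lipschitz for the $\ell^1$-Wasserstein distance. The supports, with these measures, form a $1$-Lipschitz curve of finite spaces in $(\mathcal M^w,d^{\mathrm S}_{\mathcal{GW},1})$.

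Its endpoints are the one-point space and the uniform two-point space of diameter $2$. They are at distance $1$, by the triangle inequality. Thus the curve is a geodesic. For $t$ in the interior of $I_n$, the support contains $n$ points at mutual distance $1$. No compact space contains isometric copies of all these supports. ∎

## 7 Discussion

A single Gromov–Hausdorff geodesic can be studied inside a Hausdorff hyperspace. Our results show that the quantitative good behavior of hyperspaces does not pass to $\mathcal M$ beyond one-dimensional families. In practice, a Lipschitz averaging rule for $n$-point metric spaces must allow some perturbations to be amplified by a factor of order $n^2$, and it need not allow more.

### Some open problems

**Precompact classes.** By compactness and [Ish26], a class of spaces with uniformly bounded diameters and covering numbers admits a uniformly continuous interpolation. What is the optimal modulus in terms of the covering numbers? Our proof of Theorem 4(1) uses gaps in the set of distances, and it does not apply to connected spaces.

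**Gromov–Wasserstein analogues.** For the measure distances we have proved instability, but not the analogues of Theorems 1 and 4. Does every compact connected polyhedron occur as a retract of a Gromov–Wasserstein ball? What is the optimal Lipschitz constant of a mean on $n$-point metric measure spaces?

## References

[BBI01] D. Burago, Yu. Burago and S. Ivanov. *A Course in Metric Geometry*. American Mathematical Society, 2001.

[BDHM09] N. Brodskiy, J. Dydak, J. Higes and A. Mitra. Assouad–Nagata dimension via Lipschitz extensions. *Israel J. Math.* 171, 2009.

[Bow20] B. H. Bowditch. Median and injective metric spaces. *Math. Proc. Cambridge Philos. Soc.* 168, 2020.

[CM18] S. Chowdhury and F. Mémoli. Explicit geodesics in Gromov–Hausdorff space. *Electron. Res. Announc.* 25, 2018.

[DS11] C. De Lellis and E. Spadaro. $Q$-valued functions revisited. *Mem. Amer. Math. Soc.* 211, 2011.

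[Eck54] B. Eckmann. Räume mit Mittelbildungen. *Comment. Math. Helv.* 28, 1954.

[Fuk26] R. Fukano. Every compact metric space is isometrically embeddable into the Gromov–Hausdorff space. arXiv:2609.21469, 2026.

[Her95] B. Herwig. Extending partial isomorphisms on finite structures. *Combinatorica* 15, 1995.

[IIT17] S. Iliadis, A. Ivanov and A. Tuzhilin. Local structure of Gromov–Hausdorff space, and isometric embeddings of finite metric spaces into this space. *Topology Appl.* 221, 2017.

[INT16] A. Ivanov, N. Nikolaeva and A. Tuzhilin. The Gromov–Hausdorff metric on the space of compact metric spaces is strictly intrinsic. *Math. Notes* 100, 2016.

[Ish26] Y. Ishiki. The topology of Gromov–Hausdorff space. arXiv:2609.09639, 2026.

[IT19] A. Ivanov and A. Tuzhilin. Isometry group of Gromov–Hausdorff space. *Mat. Vesnik* 71, 2019.

[Lan13] U. Lang. Injective hulls of certain discrete metric spaces and groups. *J. Topol. Anal.* 5, 2013.

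[Lea13] I. J. Leary. A metric Kan–Thurston theorem. *J. Topol.* 6, 2013.

[LS05] U. Lang and T. Schlichenmaier. Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions. *Int. Math. Res. Not.*, 2005.

[McD89] C. McDiarmid. On the method of bounded differences. In *Surveys in Combinatorics*, Cambridge University Press, 1989.

[Mém11] F. Mémoli. Gromov–Wasserstein distances and the metric approach to object matching. *Found. Comput. Math.* 11, 2011.

[Mie14] B. Miesch. Injective metrics on cube complexes. arXiv:1411.7234, 2014.

[MW21] F. Mémoli and Z. Wan. Characterization of Gromov-type geodesics. arXiv:2105.05369, 2021.

[PCS16] G. Peyré, M. Cuturi and J. Solomon. Gromov–Wasserstein averaging of kernel and distance matrices. In *Proceedings of ICML*, 2016.

[Sak20] K. Sakai. *Topology of Infinite-Dimensional Manifolds*. Springer, 2020.

[Stu06] K.-T. Sturm. On the geometry of metric measure spaces. *Acta Math.* 196, 2006.

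[Stu12] K.-T. Sturm. The space of spaces: curvature bounds and gradient flows on the space of metric measure spaces. arXiv:1208.0434, 2012.

[Zav25] N. Zava. Coarse and bi-Lipschitz embeddability of subspaces of the Gromov–Hausdorff space into Hilbert spaces. *Algebr. Geom. Topol.*, 2025.
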